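\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Level}{\mbox{\normalfont\texttt{Level}}}

\title{A Simple Deterministic Girth Approximation\\ in Weighted Undirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kadria [arXiv'26] showed that in an undirected graph with $n$ vertices, $m$ edges, nonnegative real edge lengths and girth~$g$, a cycle of length at most $\frac{2k}{3}g$ can be found deterministically in $O((m+n^{1+2/k})k\log n)$ time, for every integer $k\geq2$. We give a short proof of this theorem that relies only on textbook data structures and Dijkstra's algorithm. The proof also gives the slightly better bound $O(km+kn^{1+2/k}\log n)$.

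The algorithm repeats one procedure, which grows a tree from each center of a Thorup--Zwick level, finds cycles, and selects the next level. The stretch analysis, for even and odd~$k$, needs one property of these trees: every sufficiently short walk from a center lies in the tree of that center.
\end{abstract}

\section{Introduction}
The \emph{girth}~$g$ of an undirected graph $G=(V,E,\ell)$, with $n$ vertices, $m$ edges and lengths $\ell:E\to\mathbb{R}_{\geq0}$, is the length of its shortest cycle. An algorithm that always finds a cycle of length at most $cg$ is said to have \emph{stretch}~$c$. Stretch~$1$ is as hard as All-Pairs Shortest Paths under subcubic reductions~\cite{VW18}, but larger stretch allows much faster algorithms.

For bounded integer lengths, near-quadratic time suffices for stretch~$2$ (Lingas and Lundell~\cite{LL09}) and even for stretch $4/3$ (Roditty and Tov~\cite{RT13}). Ducoffe~\cite{Duc21} reduced the time for stretch~$2$ to roughly $m+n^{5/3}$. In time roughly $m+n^{1+2/k}$ with $k$ even, Kadria, Roditty, Sidford, Vassilevska Williams, and Zwick obtained stretch~$k$ deterministically for integer lengths~\cite{KRSVZ22}, and later stretch $2k/3$ with randomization for real lengths~\cite{KRSVZ23}. Kadria, Roditty, and Vassilevska Williams~\cite{KRV26} extended the latter result to odd~$k$.

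Recently, Kadria~\cite{Kad26} derandomized this trade-off. That proof first constructs a Thorup--Zwick hierarchy~\cite{TZ05} by an interruptible ball-growing process. It then discards the balls, runs truncated versions of the algorithms of~\cite{KRSVZ23,KRV26}, and verifies that their analyses survive the truncation. For odd~$k$, the first level comes from a separate construction based on a theorem of Yan~\cite{Yan25}.

\paragraph{Our results.}
We give a direct and self-contained proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $k\geq2$ be an integer, and let $G$ be a simple undirected graph with nonnegative real edge lengths and girth $g<\infty$. A simple cycle of length at most $2kg/3$ can be found deterministically in worst-case time
\[
 O\bigl(km+kn^{1+2/k}\log n\bigr).
\]
The only operations performed on lengths are additions and comparisons.
\end{theorem}

Theorem~\ref{thm:main} implies Theorem~2 of~\cite{Kad26}, and its case of even~$k$ implies Theorem~1 there. It also removes the logarithmic factor from the edge term, so its bound is at most the randomized one for every~$k$ (Table~\ref{tab:results}).

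\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llll@{}}
\hline
Algorithm & Stretch & Running time & Type\\
\hline
\cite{KRSVZ23} (even $k$), \cite{KRV26} (odd $k$) & $2k/3$ & $O(m(k+\log n)+kn^{1+2/k}\log n)$ & randomized\\
\cite{Kad26} & $2k/3$ & $O(km\log n+kn^{1+2/k}\log n)$ & deterministic\\
Theorem~\ref{thm:main} & $2k/3$ & $O(km+kn^{1+2/k}\log n)$ & deterministic\\
\hline
\end{tabular}
\caption{Girth approximation for real edge lengths. The randomized bound is an expectation.}
\label{tab:results}
\end{table}

\paragraph{Techniques.}
Three changes account for the simplification.
\begin{enumerate}
 \item \emph{One exploration per level} (Section~\ref{sec:growth}). The trees that are grown to choose the next level contain all short walks from their roots, and this is enough to bound the stretch. We therefore need neither the cluster searches of~\cite{KRSVZ23} nor their edge-access structure. We also never need the stored distances to be exact, so ties and zero lengths require no treatment.
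 \item \emph{Local stopping} (Sections~\ref{sec:level} and~\ref{sec:implementation}). A cycle stops only the vertex at which it is found, and each vertex keeps its own heap from round to round. Pausing a vertex then does not touch its edges. This removes the global cutoff, the edge buckets, and the degree-weighted selection of~\cite{Kad26}.
 \item \emph{One selection threshold} (Lemma~\ref{lem:selection}). A single rule bounds both the sum of the ball sizes and the sum of their squares. The same procedure thus builds all levels, including the first level for odd~$k$.
\end{enumerate}

\paragraph{Related work.}
Many of the underlying ideas are due to others. From~\cite{Kad26} we take the key observation that a cycle certificate of value~$U$ makes exploration beyond radius $U/2$ unnecessary. We also take from it the propagation of entries with one pointer per edge, and the charging of propagations to tree edges and cycles. Finding nearest centers one rank at a time and hitting them greedily goes back to Roditty, Thorup, and Zwick~\cite{RTZ05}. Interleaving growth with selection, to avoid a logarithmic loss, is the idea of Yan~\cite{Yan25}, and our threshold is a smooth version of Yan's doubling schedule. Heaps with one candidate per incoming edge appear in the path enumeration algorithm of Jim\'enez and Marzal~\cite{JM99}. Chechik, Lifshitz, and Mukhtar~\cite{CLM26} read cycles directly from the nearest-source trees of a sampled hierarchy, in unweighted distributed networks.

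Our stretch analysis is a condensed form of earlier arguments. The edge checks and the increment of $2g/3$ per level come from~\cite{KRSVZ23}. The half-level for odd~$k$ and the bound of Lemma~\ref{lem:odd} come from~\cite{KRV26}, which builds on~\cite{Duc21}. We prove everything that we use from these papers.

\paragraph{Organization.}
After the definitions in Section~\ref{sec:prelim} and an outline in Section~\ref{sec:overview}, the whole proof is given in Section~\ref{sec:algorithm}.

\section{Preliminaries}\label{sec:prelim}
We write $\delta(u,v)$ for the distance in~$G$ and $\delta(v,A)=\min_{a\in A}\delta(v,a)$, where a minimum over the empty set is~$+\infty$. A walk may repeat vertices and edges, and its length counts edges with multiplicity. It \emph{lies in} a subgraph that contains all of its vertices and edges. A walk that lies in a tree is at least as long as the tree path between its ends.

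\paragraph{Certificates.}
A \emph{certificate} is an edge together with a walk that joins its endpoints and avoids it. Its \emph{value} is their total length. Shortening the walk to a simple path yields a simple cycle whose length is at most this value. In our certificates the walk consists of two paths in stored trees, so a certificate is described by $O(1)$ pointers and its cycle can be extracted in $O(n)$ time. The algorithm \emph{reports} certificates and remembers the best one. Throughout, $U$ denotes the smallest value reported during the entire run. It is used only in the analysis.

\paragraph{Heaps.}
Adding or comparing two lengths costs $O(1)$ time. We use Fibonacci heaps~\cite{FT87}. On at most $n$ items, they support insert, find-min and decrease-key in $O(1)$ amortized time and deletion in $O(\log n)$ amortized time, and they implement Dijkstra's algorithm in $O(m+n\log n)$ time. With binary heaps instead, our proof gives the bound of~\cite{Kad26}.

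\section{Technical overview}\label{sec:overview}
\paragraph{Choosing a level.}
Given a set~$A$ of centers, we want a next level $R\subseteq A$ that is smaller by a factor of~$q$. Trees grow from all centers in rounds, and in each round every live vertex joins one more tree, in the order of Dijkstra's algorithm. A vertex stops when a tree closes a cycle at it, when no further tree can reach it, or when one of its trees is selected. After round~$j$ we select centers greedily until at most $n(3q/j)^3$ vertices are live. The trees then have total size $O(nq)$. By the time a vertex~$v$ stops, it has seen every walk from~$A$ that is shorter than both $\delta(v,R)$ and $U/2$.

\paragraph{Stretch $2k/3$.}
Suppose that $U>2kg/3$, and that $u$ and $v$ split a shortest cycle into two arcs of length at most $2g/3$. Walk from the center~$a$ nearest to~$u$ to the vertex~$u$, and continue to~$v$ along either arc. The two walks cannot both lie in the tree of~$a$. Hence, as long as they are shorter than $U/2$, we get $\delta(v,R)\leq\delta(u,A)+2g/3$. Repeating this step shows that the last level is within finite distance of the cycle, although that level is empty. A cycle with an edge longer than $2g/3$ has no such pair $u,v$, and one check per edge deals with it. For odd~$k$, the first level has a smaller~$q$, which leaves time to check every pair of trees that meet at a vertex.

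\section{Deterministic girth approximation algorithm}\label{sec:algorithm}

\subsection{Constructing one level}\label{sec:level}
For each center $a\in A$ we grow a subtree~$T_a$ of~$G$ rooted at~$a$. Let $D[a,v]$ be the length of the path from $a$ to~$v$ in~$T_a$. The \emph{ball} $L(v)$ lists the centers whose trees contain~$v$, in order of arrival.

\begin{lemma}[One level]\label{lem:level}
Given $A\subseteq V$ and an integer $q\geq1$, the procedure $\Level(A,q)$ computes trees $(T_a)_{a\in A}$ and a set $R\subseteq A$ in $O(m+nq\log n)$ time, such that:
\begin{enumerate}
 \item[(L1)] If $A\neq\emptyset$, then $|R|<|A|/q$.
 \item[(L2)] $\sum_v|L(v)|=O(nq)$ and $\sum_v|L(v)|^2=O(nq^2)$.
 \item[(L3)] Every walk $W$ from a center $a\in A$ to a vertex~$v$ with $\ell(W)<\min\{\delta(v,R),U/2\}$ lies in~$T_a$.
\end{enumerate}
\end{lemma}

The procedure (Algorithm~\ref{alg:level}) maintains a shrinking set~$F$ of \emph{live} vertices. In round~$j$, a live vertex~$v$ is \emph{active} if $|L(v)|<j$. An \emph{event} is a triple $e=(a,u,v)$ with $u\in T_a$ and $\{u,v\}\in E$. Its \emph{head} is~$v$ and its \emph{key} is $K(e)=D[a,u]+\ell(u,v)$. An event of the current trees is \emph{available} if it has not been processed and its head is active. Its middle vertex~$u$ need not be live.

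\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\texttt{Level}$(A,q)$}\label{alg:level}
$R\gets\emptyset$; $F\gets V$; $j\gets0$; let $T_a$ be the single vertex $a$, for each $a\in A$\;
\While{$F\neq\emptyset$}{
 $j\gets j+1$\;
 \While{some event is available}{
  take an available event $e=(a,u,v)$ of minimum key and mark it processed\;
  \uIf{$v\notin T_a$}{
   add $v$ to $T_a$ as a child of $u$, with $D[a,v]=K(e)$\label{ln:add}\;
  }
  \ElseIf{$\{u,v\}\notin T_a$}{
   report a certificate of value $K(e)+D[a,v]$ and remove $v$ from $F$\label{ln:cycle}\;
  }
 }
 remove all active vertices from $F$\label{ln:starve}\;
 \While{$|F|>n(3q/j)^3$}{
  select a center $c\in A$ whose tree contains the most live vertices\;
  $R\gets R\cup\{c\}$, and remove the vertices of $T_c$ from $F$\label{ln:hit}\;
 }
}
\end{algorithm}

The certificate in line~\ref{ln:cycle} is the edge $\{u,v\}$ with the paths of~$T_a$ from $a$ to $u$ and to~$v$. Two facts are immediate from the code.
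\begin{enumerate}
 \item[(F1)] Once $(a,u,v)$ has been processed, $a\in L(v)$. Moreover, $\{u,v\}\in T_a$ unless this event removed $v$ from~$F$.
 \item[(F2)] In round~$j$ all balls have size at most~$j$, and after line~\ref{ln:starve} the ball of every live vertex has size exactly~$j$. In particular, there are at most $|A|+1$ rounds.
\end{enumerate}

\begin{lemma}[Selection]\label{lem:selection}
Properties (L1) and (L2) hold.
\end{lemma}
\begin{proof}
Let $N=|A|$ and $\Phi=(|F|/n)^{1/3}$. Just before a selection in round~$j$ we have $\Phi>3q/j$. By (F2) and averaging, the selected tree contains at least $j|F|/N$ live vertices. The new value of~$\Phi$ is therefore at most
\[
 \Phi\,(1-j/N)^{1/3}\leq\Phi-\frac{\Phi j}{3N}<\Phi-\frac qN .
\]
Since $\Phi$ starts at~$1$, never increases, and stays nonnegative, there are fewer than $N/q$ selections when $N\geq1$. This is (L1).

Let $f_j\leq n$ be the number of vertices whose final ball has more than $j$ centers. For $j\geq1$ these vertices are live at the end of round~$j$, so $f_j\leq n(3q/j)^3$. Splitting the sums at $j=3q$ gives
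\[
 \sum_v|L(v)|=\sum_{j\geq0}f_j=O(nq),\qquad
 \sum_v|L(v)|^2=\sum_{j\geq0}(2j+1)f_j=O(nq^2).\qedhere
\]
\end{proof}

\subsection{Growing the balls}\label{sec:growth}
At any moment of the run, call an event of the \emph{final} trees \emph{pending} if it has not been processed so far. Thus $(a,u,v)$ is already pending before $u$ joins~$T_a$, and it may stay pending forever.

\begin{lemma}[Order]\label{lem:order}
Between any two steps, every pending event~$e$ with head~$v$ satisfies the following.
\begin{enumerate}
 \item[(O1)] $D[b,v]\leq K(e)$ for every center~$b$ currently in $L(v)$.
 \item[(O2)] If $v$ is active, then some available event has key at most $K(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Initially all stored distances are~$0$, so (O1) holds. Only line~\ref{ln:add} could violate it. That line stores the minimum available key at an active vertex, so it preserves (O1) provided that (O2) held when its event was chosen. It therefore suffices to show that, at any moment, (O1) for all pending events implies (O2) for all of them.

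Suppose not, and let $j$ be the current round. Choose $e=(a,u,v)$ violating (O2) such that the path from $a$ to~$u$ in the final tree~$T_a$ has the fewest edges. The event~$e$ is not itself available, so $u$ has not yet joined~$T_a$. It joins later, through a pending event $e'=(a,w,u)$ with $K(e')=D[a,u]\leq K(e)$. In particular, $u$ is live. It is not active, since otherwise $e'$ would violate (O2) with a path of fewer edges. Hence $|L(u)|\geq j>|L(v)|$, and there is a center $b\in L(u)\setminus L(v)$. By (F1), the event $(b,u,v)$ is unprocessed, so it is available. By (O1) for~$e'$, we have $D[b,u]\leq D[a,u]$, so the key of $(b,u,v)$ is at most $K(e)$. This contradicts the choice of~$e$.
\end{proof}

\begin{lemma}[Short walks]\label{lem:walks}
Property (L3) holds.
\end{lemma}
\begin{proof}
We use induction on the number of edges of~$W$. A walk with no edges lies in~$T_a$. Otherwise, $W$ is a walk~$W'$ from $a$ to some vertex~$u$, followed by the edge $\{u,v\}$. Since $\delta(v,R)\leq\delta(u,R)+\ell(u,v)$, we have $\ell(W')<\min\{\delta(u,R),U/2\}$, so $W'$ lies in~$T_a$. Thus $e=(a,u,v)$ is an event of the final trees, and $K(e)\leq\ell(W)$.

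Suppose that $\{u,v\}\notin T_a$. By (F1), $e$ is still pending just before the step that removes $v$ from~$F$. We consider the three ways in which $v$ can be removed.
\begin{itemize}
 \item In line~\ref{ln:cycle}, by an event $e'=(b,w,v)$, possibly $e$ itself. Then $K(e')\leq K(e)$ by (O2) and $D[b,v]\leq K(e)$ by (O1). Hence $U\leq K(e')+D[b,v]\leq2\ell(W)$, contrary to the assumption on~$W$.
 \item In line~\ref{ln:starve}. Then $v$ is active and no event is available, contrary to (O2).
 \item In line~\ref{ln:hit}. Then $L(v)$ contains a center $c\in R$, and (O1) gives $\delta(v,R)\leq D[c,v]\leq\ell(W)$, contrary to the assumption on~$W$.\qedhere
\end{itemize}
\end{proof}

\subsection{Implementation and running time}\label{sec:implementation}
\begin{proof}[Proof of Lemma~\ref{lem:level}]
By Lemmas~\ref{lem:selection} and~\ref{lem:walks}, only the running time remains. Let $X=\sum_v|L(v)|=O(nq)$ be the total size of the trees. By (F1), a processed event $(a,u,v)$ either removes $v$ from~$F$ or is one of the two orientations of an edge of~$T_a$. So at most $n+2X$ events are processed.

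The entry of~$a$ in $L(v)$ stores $D[a,v]$ and a pointer to the entry of the parent of~$v$ in~$T_a$. A balanced search tree on each ball finds an entry in $O(\log n)$ time. By (O1), centers arrive in $L(u)$ in nondecreasing order of $D[\cdot,u]$, so the events along an oriented edge $(u,v)$ can be processed in the order of $L(u)$. Call the first unprocessed one the \emph{candidate} of the edge. An edge that has exhausted $L(u)$ waits in a list at~$u$. When $L(u)$ next grows, this list is emptied and each of its edges gets a new candidate. An edge has at most one candidate at a time and loses it only when it is processed. Hence at most $2m+n+2X$ candidates are ever created.

Each vertex~$v$ keeps the candidates of its incoming edges in a heap~$Q_v$, which persists across rounds. A main heap holds the active vertices, with $v$ keyed by the minimum of~$Q_v$ (or $+\infty$ if $Q_v$ is empty). Its minimum identifies an available event of minimum key, if there is one. Creating a candidate takes one insertion and at most one decrease-key, so it costs $O(1)$. Processing an event with head~$v$ takes a deletion from~$Q_v$ and from the main heap, $O(1)$ operations on $L(v)$, and a reinsertion of~$v$ if it is still active. It therefore costs $O(\log n)$.

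The main heap is built from~$F$ at the start of each round. This and line~\ref{ln:starve} cost $O(n+X)$ in total, because $v$ is live at the start of at most $|L(v)|+1$ rounds. For the selections, we keep the live vertices of each tree in a doubly linked list, and the centers in a heap ordered by the sizes of these lists. Each of the $X$ entries joins and leaves such a list once, at a cost of $O(\log n)$. The total time is $O(m+(n+X)\log n)=O(m+nq\log n)$.
\end{proof}

\subsection{Constructing the hierarchy and completing the algorithm}\label{sec:hierarchy}
Let $\kappa=\lceil k/2\rceil$ and $\lambda=\lceil n^{1/k}\rceil\leq2n^{1/k}$. Put $q_i=\lambda^2$ for $0\leq i<\kappa$, except that $q_0=\lambda$ when $k$ is odd. Starting from $A_0=V$, the algorithm performs the following steps for $i=0,\ldots,\kappa-1$.
\begin{enumerate}
 \item \emph{Growth.} Run $\Level(A_i,q_i)$ and set $A_{i+1}=R$. The next two steps use the trees of this call.
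 \item \emph{Edge checks.} Run Dijkstra's algorithm from the set~$A_i$ to find a nearest center $p_i(u)$ of every vertex~$u$ that can reach~$A_i$. For each oriented edge $(u,v)$ leaving such a vertex, let $a=p_i(u)$. If $u,v\in T_a$ and $\{u,v\}\notin T_a$, report the certificate of value $D[a,u]+\ell(u,v)+D[a,v]$.
 \item \emph{Pair checks, only if $k$ is odd and $i=0$.} For each vertex~$u$ and all $x,y\in L(u)$, consider the path from $x$ to~$u$ in~$T_x$ and the path from $y$ to~$u$ in~$T_y$. If $\{x,y\}$ is an edge of~$G$ that belongs to neither path, report the certificate of value $D[x,u]+D[y,u]+\ell(x,y)$.
\end{enumerate}
At the end it returns the cycle of the best certificate.

\begin{lemma}[Hierarchy]\label{lem:hierarchy}
The algorithm runs in $O(km+kn^{1+2/k}\log n)$ time, and $A_\kappa=\emptyset$.
\end{lemma}
\begin{proof}
The product of the $q_i$ is $\lambda^k\geq n$. If $A_\kappa$ were nonempty, then all levels would be nonempty, and (L1) would give $|A_\kappa|<n/\lambda^k\leq1$, a contradiction.

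Growth and Dijkstra's algorithm take $O(m+n\lambda^2\log n)$ time per level. For the edge checks, scan each ball $L(u)$ once to locate the entry of $p_i(u)$, if present. Then, for each vertex~$v$, copy $L(v)$ into an array indexed by centers, check each edge into~$v$ in $O(1)$ time, and erase the copied entries. By (L2), this takes $O(m+n\lambda^2)$ time.

For odd~$k$ we have $q_0=\lambda$, so there are $O(n\lambda^2)$ pair checks by (L2). After bucket-sorting the adjacency lists by vertex identifier in $O(m+n)$ time, we can look up $\{x,y\}$ by binary search. This edge can occur on either path only as its first edge, and each entry can record the first edge of its path when it is created. So a pair check takes $O(\log n)$ time. Summing over the levels and using $\lambda^2\leq4n^{2/k}$ gives the bound.
\end{proof}

\subsection{Stretch \texorpdfstring{$2k/3$}{2k/3} for every \texorpdfstring{$k$}{k}}\label{sec:stretch}
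Throughout this subsection we assume, for a contradiction, that $U>2kg/3$. Then (L3) gives the following for the trees of each level $i<\kappa$.
\begin{quote}
$(\ast)$\quad A walk $W$ from $a\in A_i$ to~$v$ with $\ell(W)\leq kg/3$ and $\ell(W)<\delta(v,A_{i+1})$ lies in~$T_a$.
\end{quote}

Let $C$ be a cycle of length~$g$. Call two distinct vertices of~$C$ \emph{partners} if each of the two arcs of~$C$ between them is a single edge or has length at most $2g/3$. Let $S$ be the set of vertices that have a partner, and let
\[
 \eta_i=\min_{u\in S}\delta(u,A_i).
\]
Both endpoints of a longest edge of~$C$ belong to~$S$. Indeed, if this edge has length at least $g/3$, they are partners of each other. Otherwise all edges of~$C$ are shorter than $g/3$, and every vertex of~$C$ has a partner: follow $C$ from it until the length traversed is at least $g/3$, at which point that length is still below $2g/3$.

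\begin{lemma}[One step]\label{lem:step}
If $i<\kappa$ and $\eta_i+2g/3\leq kg/3$, then $\eta_{i+1}\leq\eta_i+2g/3$.
\end{lemma}
\begin{proof}
Let $u\in S$ attain~$\eta_i$, let $v\in S$ be a partner of~$u$, and let $W$ be a shortest path from $a=p_i(u)$ to~$u$. Suppose that $\delta(v,A_{i+1})>\eta_i+2g/3$. By $(\ast)$, the walk~$W$ followed by any arc from $u$ to~$v$ of length at most $2g/3$ lies in~$T_a$. This applies to the shorter arc~$P$. As $T_a$ has no cycle, the other arc does not lie in~$T_a$. That arc is thus longer than $2g/3$, so it is the single edge $\{u,v\}$. The edge check of $(u,v)$ now reports a certificate of value at most
\[
 \eta_i+\ell(u,v)+\bigl(\eta_i+\ell(P)\bigr)=2\eta_i+g\leq2kg/3<U,
\]
which is impossible. Hence $\eta_{i+1}\leq\delta(v,A_{i+1})\leq\eta_i+2g/3$.
\end{proof}

\begin{lemma}[Odd $k$]\label{lem:odd}
If $k$ is odd, then $\eta_2\leq g$.
\end{lemma}
\begin{proof}
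Here $k\geq3$, so $\kappa\geq2$ and $g\leq kg/3$. Let $\{x,y\}$ be a longest edge of~$C$. Follow the rest of~$C$ from $x$ to~$y$, and let $u$ be the last vertex reached within length $g/2$. It splits this path into a part~$P_x$ between $x$ and~$u$ and a part~$P_y$ between $y$ and~$u$, one of which may have no edges. We have $\ell(P_x)\leq g/2$. Also $\ell(P_y)\leq g/2$, because if $u\neq y$ and $f$ is the edge after~$u$, then $\ell(P_x)+\ell(x,y)\geq\ell(P_x)+\ell(f)>g/2$. Exchanging the names $x$ and~$y$ if necessary, we may assume that $\ell(P_y)\leq\ell(P_x)\leq g/2$.

If $\delta(u,A_1)>\ell(P_x)$, then $(\ast)$ at level~$0$ puts $P_x$ in~$T_x$ and $P_y$ in~$T_y$. Being simple paths, they are the tree paths from $x$ and from~$y$ to~$u$. The pair check of $x,y$ at~$u$ then reports the value $g<U$, which is impossible.

So $\delta(u,A_1)\leq\ell(P_x)$. Extend a shortest path from $a=p_1(u)$ to~$u$ in two ways: along~$P_x$, and along~$P_y$ followed by the edge $\{y,x\}$. Both walks end at~$x$. Their lengths are at most $2\ell(P_x)\leq g$ and $\ell(P_x)+\ell(P_y)+\ell(x,y)=g$, respectively. Together they cover~$C$, so one of them does not lie in the level-$1$ tree~$T_a$. By $(\ast)$, $\delta(x,A_2)\leq g$. Since $x\in S$, the lemma follows.
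\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time is given by Lemma~\ref{lem:hierarchy}. Under the assumption $U>2kg/3$, consider the inequality
\[
 \eta_i\leq\frac{kg}{3}-(\kappa-i)\,\frac{2g}{3}.
\]
For even~$k$ and $i=0$ it reads $\eta_0\leq0$, which holds since $A_0=V$ and $S\neq\emptyset$. For odd~$k$ and $i=2$ it reads $\eta_2\leq g$, which is Lemma~\ref{lem:odd}. By Lemma~\ref{lem:step}, it passes from $i$ to $i+1$ whenever $i<\kappa$. Thus $\eta_\kappa\leq kg/3$. But $A_\kappa=\emptyset$, so $\eta_\kappa=+\infty$. This contradiction shows that $U\leq2kg/3$, and the returned cycle has length at most~$U$.
\end{proof}

\section*{Use of AI tools}
The proofs and the text were produced by an AI model, Claude (Anthropic). The algorithm has not been implemented, and the proofs have not been machine-checked.

\begin{thebibliography}{99}\small
\bibitem{CLM26} S.~Chechik, G.~Lifshitz, and D.~Mukhtar. Girth approximations in the CONGEST model. arXiv:2603.27601, 2026.

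\bibitem{Duc21} G.~Ducoffe. Faster approximation algorithms for computing shortest cycles on weighted graphs. \emph{SIAM J. Discrete Math.}, 35(2), 2021.

\bibitem{FT87} M.~L. Fredman and R.~E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. \emph{J. ACM}, 34(3), 1987.

\bibitem{JM99} V.~M. Jim\'enez and A.~Marzal. Computing the $K$ shortest paths: a new algorithm and an experimental comparison. In \emph{Proc.\ WAE}, 1999.

\bibitem{Kad26} A.~Kadria. Deterministic girth approximation in weighted undirected graphs. arXiv:2610.13452, 2026.

\bibitem{KRSVZ22} A.~Kadria, L.~Roditty, A.~Sidford, V.~Vassilevska Williams, and U.~Zwick. Algorithmic trade-offs for girth approximation in undirected graphs. In \emph{Proc.\ SODA}, 2022.

\bibitem{KRSVZ23} A.~Kadria, L.~Roditty, A.~Sidford, V.~Vassilevska Williams, and U.~Zwick. Improved girth approximation in weighted undirected graphs. In \emph{Proc.\ SODA}, 2023; \emph{SIAM J. Comput.}, 2026. arXiv:2507.13869.

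\bibitem{KRV26} A.~Kadria, L.~Roditty, and V.~Vassilevska Williams. Tighter bounds for weighted and unweighted shortest cycle approximation. In \emph{Proc.\ ESA}, 2026. arXiv:2607.00938.

\bibitem{LL09} A.~Lingas and E.-M. Lundell. Efficient approximation algorithms for shortest cycles in undirected graphs. \emph{Inf. Process. Lett.}, 109(10), 2009.

\bibitem{RTZ05} L.~Roditty, M.~Thorup, and U.~Zwick. Deterministic constructions of approximate distance oracles and spanners. In \emph{Proc.\ ICALP}, pages 261--272, 2005.

\bibitem{RT13} L.~Roditty and R.~Tov. Approximating the girth. \emph{ACM Trans. Algorithms}, 9(2), 2013.

\bibitem{TZ05} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{J. ACM}, 52(1), 2005.

\bibitem{VW18} V.~Vassilevska Williams and R.~R. Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{J. ACM}, 65(5), 2018.

\bibitem{Yan25} S.~Yan. Lossless derandomization for undirected single-source shortest paths and approximate distance oracles. arXiv:2510.12598, 2025.
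\end{thebibliography}

\end{document}
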